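\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\n}{\mathbf n}
\newcommand{\U}{\mathcal U}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}
\numberwithin{equation}{section}

\begin{document}

\title[Forward-backward equations of non-Fourier type]
{On Lipschitz solutions for forward-backward parabolic equations of
non-Fourier type:\\ A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kim and Yan on Lipschitz solutions of
forward-backward parabolic equations whose flux violates Fourier's inequality.
The proof rests on an explicit open set of gradient-flux pairs, every point of
which is reached from the graph of the flux by three laminations.
\end{abstract}
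\maketitle

\section{Introduction}

This note concerns the initial-boundary value problem
\begin{equation}\label{P}
\begin{cases}
u_t=\dv(A(Du)) & \text{in }\Omega_T=\Omega\times(0,T),\\
A(Du)\cdot\n=0 & \text{on }\partial\Omega\times(0,T),\\
u=u_0 & \text{on }\Omega\times\{t=0\},
\end{cases}
\end{equation}
posed for $T>0$ on a bounded domain $\Omega\subset\R^n$, $n\ge1$, with outer
unit normal $\n$. The operators $D$, $\dv$ and $\Delta$ act in $x$ only, and we
write $z=(x,t)$. By a \emph{Lipschitz solution} of \eqref{P} we mean a function
$u\in W^{1,\infty}(\Omega_T)$ such that, with $\beta=A(Du)$,
\begin{equation}\label{weak}
\int_\Omega\big(u(x,\bar t)\zeta(x,\bar t)-u_0(x)\zeta(x,0)\big)\,dx
=\int_0^{\bar t}\!\!\int_\Omega(u\zeta_t-\beta\cdot D\zeta)\,dx\,dt
\end{equation}
for all $\zeta\in C^\infty(\bar\Omega_T)$ and all $\bar t\in[0,T]$. The flux is
radial, with \emph{profile} $\sigma$:
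\[
A(p)=f(|p|^2)p,\qquad \sigma(s)=sf(s^2).
\]

If $\sigma$ is not monotone, parabolic theory does not apply to \eqref{P}.
Infinitely many weak solutions were nevertheless constructed by H\"ollig
\cite{Ho} and Zhang \cite{Zh} for $n=1$, and by Kim and Yan \cite{KY1,KY2} in
all dimensions. The fluxes in these works obey \emph{Fourier's inequality}
$A(p)\cdot p\ge0$. In \cite{KY3}, Kim and Yan treated the following class, for
which the inequality fails when $0<|p|<s_0$.

\medskip
\textbf{Hypothesis (NF):} For some $0<s_-<s_0$, $0<\alpha<1$ and
$0<\lambda\le\Lambda$,
\begin{itemize}
\item[(i)] $f\in C^0([0,\infty))\cap C^1((0,s_-^2)\cup(s_-^2,s_0^2))\cap
C^{1+\alpha}(s_0^2,\infty)$;
\item[(ii)] $\sigma(s_0)=0$, $\sigma'<0$ on $(0,s_-)$, $\sigma'>0$ on
$(s_-,s_0)\cup(s_0,\infty)$, and $\lambda\le\sigma'\le\Lambda$ on
$(2s_0,\infty)$.
\end{itemize}
Define $s_+>s_0$ by $\sigma(s_+)=-\sigma(s_-)$. For $0<r<\sigma(s_+)$, define
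the numbers $0<s^1_-(r)<s_-<s^2_-(r)<s_0<s_+(r)<s_+$ by
\[
\sigma(s_+(r))=r,\qquad \sigma(s^1_-(r))=\sigma(s^2_-(r))=-r.
\]

Throughout, Hypothesis (NF) is in force, and
\begin{equation}\label{data}
\begin{cases}
\partial\Omega\text{ is of class }C^{2+\alpha},\\
u_0\in C^{2+\alpha}(\bar\Omega)\text{ is non-constant, and }
Du_0\cdot\n=0\text{ on }\partial\Omega.
\end{cases}
\end{equation}
Our purpose is to give a simpler proof of the main theorem of \cite{KY3}.

\begin{thm}[Kim and Yan]\label{main}
Put $m_0=\min_{\bar\Omega}|Du_0|$ and $m_0'=\max\{m_0,s_0\}$. Suppose that
$0<|Du_0(x_0)|<s_+$ for some $x_0\in\Omega$, and let
$\sigma(m_0')<r<\sigma(s_+)$. Then there is an open set
$\Omega_T^r\subset\Omega_T$ with
\[
\Omega_0^r:=\{(x,0)\,|\,x\in\Omega,\ |Du_0(x)|>s_+(r)\}\subset\partial\Omega_T^r
\]
such that \eqref{P} has infinitely many Lipschitz solutions $u$ of each of the
two types

\emph{(\textbf{Type I})} $|Du|\in[s_-^2(r),s_+(r)]\cup\{0\}$ a.e.\ in
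$\Omega_T\setminus\Omega_T^r$,

\emph{(\textbf{Type II})} $|Du|\in[0,s_-^1(r)]\cup[s_0,s_+(r)]$ a.e.\ in
$\Omega_T\setminus\Omega_T^r$,

\noindent all of which belong to $C^{2+\alpha,1+\alpha/2}(\bar\Omega_T^r)$ and
satisfy
\[
u_t=\dv(A(Du))\quad\text{and}\quad|Du|>s_+(r)
\quad\text{at every point of }\Omega_T^r.
\]
\end{thm}

The main difficulty is to find an \emph{open} set of gradient-flux pairs
$(p,\beta)$ from which oscillations can reach the graph of $A$. In \cite{KY3}
this set consists of segments with both ends on the graph. Its openness comes
from the implicit function theorem, as it does for scalar equations in the later
framework of Yan \cite[Section 3.1]{Ya}. The relevant Jacobian matrix, of order
$2n+1$, is shown in \cite{KY3} to be invertible for nearly collinear
configurations. This confines the flux to narrow ranges, and countably many such
ranges must then be patched together.

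We use a different set, defined by the single strict inequality \eqref{S}, so
that its openness is evident. The new observation is that the whole sphere
$|p|=s_0$ carries zero flux and is allowed in both types. Laminating with this
sphere supplies the directions transverse to $\beta$. No Jacobian, collinearity
estimate or patching is then needed, and the density property follows from one
perturbation lemma applied three times.

The other ideas are known, and we include their short proofs. Starting from the
solution of a modified parabolic problem is the strategy of
\cite{Zh,KY1,KY2,KY3}. Successive lamination in open sets is standard in the
theory of differential inclusions \cite{DM,MSv}, as is the use of very fast
uniform convergence to obtain strong convergence of gradients \cite{MSv,MSy}.
The waves \eqref{wave} are those of Guo, Kim and Yan \cite[Lemma 3.1]{GKY},
whose explicit potentials already make a right inverse of the divergence
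unnecessary. We write them for the flux instead of its time primitive, which
allows a time-independent phase. Apart from textbook real analysis, the only
result used without proof is the classical solvability of uniformly parabolic
Neumann problems, on which \cite{KY3} relies as well.

The note is arranged as follows. Section \ref{sec:approach} reduces existence to
a density property and prepares the modified problem. Section \ref{sec:geometry}
contains the geometric argument. The admissible set is specified in Section
\ref{sec:admissible}, and Section \ref{sec:density} proves the density property
and Theorem \ref{main}. Section \ref{sec:remarks} records two consequences.

\section{A density approach and preliminary results}\label{sec:approach}

\subsection{Admissible pairs and the density property}\label{sub:approach}

Let $S\subset\R^n\times\R^n$ be bounded and open, let $K$ be a nonempty compact
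subset of the graph of $A$, and let $G\subset\Omega_T$ be open. Suppose that
$u^*\in C^1(\bar\Omega_T)$ and $\beta^*\in C(\bar\Omega_T;\R^n)$ satisfy
\eqref{weak} and
\begin{equation}\label{sub}
(Du^*,\beta^*)\in S\ \text{ in }G,\qquad
\beta^*=A(Du^*)\ \text{ in }\Omega_T\setminus G.
\end{equation}
The \emph{admissible set} $\U$ consists of the pairs
$(u,\beta)=(u^*+\varphi,\beta^*+\psi)$ such that
$(\varphi,\psi)\in C_c^\infty(G;\R\times\R^n)$ and
\[
\varphi_t=\dv\psi,\qquad \|\varphi_t\|_{L^\infty}<1,\qquad
(Du,\beta)\in S\ \text{ in }G.
\]
It contains $(u^*,\beta^*)$, and integration by parts shows that all its members
satisfy \eqref{weak}. For $\epsilon>0$, let $\U_\epsilon$ be the set of
$(u,\beta)\in\U$ with
\[
\big|\{z\in G\,|\,\dist((Du(z),\beta(z)),K)\ge\epsilon\}\big|<\epsilon .
\]
We say that $\U$ has the \emph{density property} if, for all $(u,\beta)\in\U$
and $\epsilon,\delta>0$, some $(u',\beta')\in\U_\epsilon$ satisfies
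$\|u'-u\|_{L^\infty}<\delta$.

\begin{thm}\label{general}
Suppose that $\U$ has the density property, and let $\delta>0$. Then \eqref{P}
has a Lipschitz solution $u$ such that $\|u-u^*\|_{L^\infty}\le\delta$, $u=u^*$
in $\Omega_T\setminus G$, and
\[
Du=Du^*\ \text{ a.e.\ in }\Omega_T\setminus G,\qquad
(Du,A(Du))\in K\ \text{ a.e.\ in }G.
\]
\end{thm}

\begin{proof}
1. Put $(u_1,\beta_1)=(u^*,\beta^*)$ and $\delta_1=\delta/2$, and write
$\varphi_j=u_j-u^*$, extended by zero to $\R^{n+1}$. For $j\ge2$, choose first
$(u_j,\beta_j)\in\U_{1/j}$ and then $\delta_j>0$ so that
\[
\|u_j-u_{j-1}\|_{L^\infty}<\delta_{j-1},\qquad
\delta_j\le\delta_{j-1}/2,\qquad
\delta_j\|\Delta\varphi_j\|_{L^1}\le1/j.
\]
Then $\varphi_j$ converges uniformly to a function $\varphi$ vanishing outside
$G$, and $\|\varphi-\varphi_j\|_{L^\infty}\le2\delta_j$ for all $j\ge1$. Since
$S$ is bounded and $|\partial_t\varphi_j|<1$, the $\varphi_j$ are uniformly
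Lipschitz. Hence $\varphi$ is Lipschitz and $D\varphi_j\rightharpoonup D\varphi$
weakly in $L^2$. Integrating by parts over $\R^{n+1}$, we get
\[
\int|D\varphi-D\varphi_j|^2
=\int D\varphi\cdot(D\varphi-D\varphi_j)
+\int(\varphi-\varphi_j)\Delta\varphi_j\longrightarrow0,
\]
because the last integral is at most $2/j$ in absolute value.

2. Let $u=u^*+\varphi$. Along a subsequence, $Du_j\to Du$ a.e.\ in $\Omega_T$
and $\dist((Du_j,\beta_j),K)\to0$ a.e.\ in $G$. Thus, at a.e.\ point of $G$,
every cluster point of the bounded sequence $(Du_j,\beta_j)$ lies in $K$ and has
first component $Du$. It follows that $(Du,A(Du))\in K$ and $\beta_j\to A(Du)$
a.e.\ in $G$. Outside $G$ we have $Du_j=Du^*$ and $\beta_j=A(Du^*)$, so
$Du=Du^*$ and $\beta_j=A(Du)$ a.e.\ there. By bounded convergence, \eqref{weak}
passes from $(u_j,\beta_j)$ to $(u,A(Du))$.
\end{proof}

\subsection{Uniformly parabolic equations}

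We need the following classical theorem \cite[Theorem 13.24]{Ln}, in the form in
which it is also quoted in \cite{KY3}.

\begin{thm}\label{classical}
Assume \eqref{data}. Let $\tilde f\in C^{1+\alpha}([0,\infty))$, and suppose
that the derivative of $\tilde\sigma(s)=s\tilde f(s^2)$ lies between two
positive constants on $[0,\infty)$. Put $\tilde A(p)=\tilde f(|p|^2)p$. Then
there is $u^*\in C^{2+\alpha,1+\alpha/2}(\bar\Omega_T)$ such that
$u^*(\cdot,0)=u_0$ and
\[
u^*_t=\dv(\tilde A(Du^*))\ \text{ in }\Omega_T,\qquad
Du^*\cdot\n=0\ \text{ on }\partial\Omega\times(0,T).
\]
\end{thm}

\subsection{Modified profile}

\begin{lem}\label{profile}
For $0<r<\sigma(s_+)$, there is a function $\tilde f$ as in Theorem
\ref{classical} whose profile satisfies $\tilde\sigma>\sigma$ on $(0,s_+(r))$
and $\tilde\sigma=\sigma$ on $[s_+(r),\infty)$.
\end{lem}

\begin{proof}
Let $s_2=s_+(r)$, fix $s_1\in(s_0,s_2)$, and put
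$g(s)=\min\{s/s_2,1\}\,\sigma'(s)$ for $s\ge s_1$. Since $g<\sigma'$ on
$[s_1,s_2)$,
\[
m:=r-\int_{s_1}^{s_2}g>\sigma(s_1)>0.
\]
On $[0,s_0]$ let $g$ be a constant $g_0$ with $\sigma(s_1)<g_0s_0<m$. On
$[s_0,s_1]$ join the two pieces continuously by a positive piecewise linear
function with integral $m-g_0s_0$. Then $g$ is locally $C^\alpha$ on
$[0,\infty)$ and, by (NF), lies between two positive constants.

Set $\tilde\sigma(s)=\int_0^sg$. Then $\tilde\sigma(s_2)=r=\sigma(s_2)$, so
$\tilde\sigma=\sigma$ on $[s_2,\infty)$ and $\tilde\sigma>\sigma$ on
$[s_1,s_2)$. Also $\tilde\sigma\ge g_0s_0>\sigma$ on $[s_0,s_1]$, and
$\tilde\sigma>0\ge\sigma$ on $(0,s_0]$. Finally,
$\tilde f(s)=\tilde\sigma(\sqrt s)/\sqrt s$ is constant near $0$ and equals $f$
for large $s$, so it extends to a function in $C^{1+\alpha}([0,\infty))$.
\end{proof}

\section{Geometry of the relevant sets}\label{sec:geometry}

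Fix $0<r<\sigma(s_+)$ and one of the two types. The type enters the construction
only through the following choice of a set $E$ and a function $a$ on $(0,r)$:
\begin{align*}
E&=[s_-^2(r),s_+(r)], & a(\rho)&=s_-^2(\rho), &&\text{(\textbf{Type I})}\\
E&=[0,s_-^1(r)]\cup[s_0,s_+(r)], & a(\rho)&=s_-^1(\rho).
&&\text{(\textbf{Type II})}
\end{align*}
For $0<\rho<r$ we also put
\[
b(\rho)=s_+(\rho),\qquad c(\rho)=s_0(1-\rho/r).
\]
The functions $a,b,c$ are continuous, with values in $(0,s_+)$.

\subsection{The sets $K$ and $S$}

Let $K=\{(p,A(p))\,|\,|p|\in E\}$, a compact set. Since $\sigma(a(\rho))=-\rho$,
$\sigma(b(\rho))=\rho$ and $\sigma(s_0)=0$, we have
\begin{equation}\label{K}
(-a(\rho)e,\rho e),\ \ (b(\rho)e,\rho e),\ \ (s_0e,0)\ \in K
\qquad(|e|=1,\ 0<\rho<r).
\end{equation}
Every pair $(p,\beta)$ with $\beta\ne0$ can be written uniquely as
\[
(p,\beta)=(se+y,\rho e),\qquad \rho>0,\quad|e|=1,\quad s\in\R,\quad y\cdot e=0,
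\]
and $\rho,e,s,y$ depend continuously on $(p,\beta)$. In these coordinates,
define
\begin{equation}\label{S}
S=\Big\{(se+y,\rho e)\ \Big|\ 0<\rho<r,\ \
\max\Big\{\frac{s}{b(\rho)},\frac{-s}{a(\rho)}\Big\}+\frac{|y|}{c(\rho)}<1\Big\}.
\end{equation}
This set is open by continuity, and it is bounded. Its section at a fixed flux
$\beta$ is a double cone with both tips in $K$; see Figure \ref{fig}. When
$n=1$, we always have $y=0$ and the section is an interval.

\begin{figure}[ht]
\begin{tikzpicture}[scale=0.95]
\draw[->] (-2.3,0)--(3.3,0) node[right]{$s$};
\draw[->] (0,-1.6)--(0,1.9) node[above]{$y$};
\draw[thick] (-1.6,0)--(0,1.3)--(2.7,0)--(0,-1.3)--cycle;
\draw[dashed] (0,0.7)--(2.7,0);
\fill (-1.6,0) circle (0.07) node[below left]{$-a(\rho)$};
\fill (2.7,0) circle (0.07) node[below right]{$b(\rho)$};
\draw (0,1.3) node[above right]{$c(\rho)$};
\begin{scope}[shift={(7,-1.1)}]
\draw[->] (-2.3,0)--(2.4,0) node[right]{$y$};
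\draw[->] (0,0)--(0,3) node[above]{$\rho$};
\draw[thick] (-1.9,0)--(0,2.4)--(1.9,0)--cycle;
\draw[dashed] (0,1.4)--(1.9,0);
\fill (-1.9,0) circle (0.07) node[below]{$-s_0$};
\fill (1.9,0) circle (0.07) node[below]{$s_0$};
\draw (0,2.4) node[above right]{$r$};
\draw (0,1.4) node[left]{$\rho'$};
\end{scope}
\end{tikzpicture}
\caption{Sections of $S$ for $n=2$ and fixed $e$: at fixed $\rho$ (left) and at
$s=0$ (right). The dots belong to $K$. The dashed segments are used in Steps 3
and 2, respectively, of the proof of Theorem \ref{three}.}
\label{fig}
\end{figure}

\subsection{Lamination inside $S$}

We shall oscillate in the directions
\[
\Gamma=\{(q,\gamma)\in\R^n\times\R^n\,|\,|q|=1,\ q\cdot\gamma=0\}.
\]
For an open set $V\subset S$, let $L(V)$ be the set of points $\xi$ for which
there are $\eta\in\Gamma$ and $\tau_-<0<\tau_+$ with
\begin{equation}\label{L}
\xi+[\tau_-,\tau_+]\eta\subset S,\qquad \xi+\tau_\pm\eta\in V.
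\end{equation}
Since $S$ and $V$ are open, the same $\eta$ and $\tau_\pm$ work for all points
near $\xi$, so $L(V)$ is open. Taking $\tau_\pm$ small shows that
$V\subset L(V)\subset S$.

\begin{thm}\label{three}
Let $\epsilon>0$, $V_0=\{\xi\in S\,|\,\dist(\xi,K)<\epsilon\}$ and
$V_{i+1}=L(V_i)$. Then $V_3=S$.
\end{thm}

\begin{proof}
If an open segment lies in $S$ and has an endpoint in $K$, then its points near
that endpoint belong to $V_0$, hence to every $V_i$. We use this, together with
\eqref{K}, in each step. Let $\xi=(se+y,\rho e)\in S$.

1. \emph{If $s=0$ and $y=0$, then $\xi\in V_1$.} Indeed, $\xi$ lies on the open
segment joining $(-a(\rho)e,\rho e)\in K$ to $(b(\rho)e,\rho e)\in K$. This
segment is contained in $S$ and has direction $(e,0)\in\Gamma$.

2. \emph{If $s=0$, then $\xi\in V_2$.} We may assume $y\neq0$. Write
$y=\theta s_0q$ with $|q|=1$ and $\theta>0$. The inequality in \eqref{S} reads
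$\theta+\rho/r<1$, so $\theta<1$ and $\rho':=\rho/(1-\theta)<r$. The segment
\[
\big(\mu s_0q,\,(1-\mu)\rho'e\big),\qquad 0\le\mu<1,
\]
lies in $S$, because $\mu+(1-\mu)\rho'/r<1$. It starts at $(0,\rho'e)\in V_1$,
passes through $\xi$ at $\mu=\theta$, and ends at $(s_0q,0)\in K$. Its direction
$(q,-\rho'e/s_0)$ belongs to $\Gamma$, since $q\cdot e=0$. Thus $\xi\in V_2$.

3. \emph{In general, $\xi\in V_3$.} We may assume $s\ne0$. Put $d=b(\rho)$ if
$s>0$ and $d=-a(\rho)$ if $s<0$, and let $\theta=s/d>0$. The inequality in
\eqref{S} reads $\theta+|y|/c(\rho)<1$, so $\theta<1$ and $y':=y/(1-\theta)$
satisfies $|y'|<c(\rho)$. The segment
\[
\big(\mu de+(1-\mu)y',\,\rho e\big),\qquad 0\le\mu<1,
\]
lies in $S$, because $\mu+(1-\mu)|y'|/c(\rho)<1$. It starts at
$(y',\rho e)\in V_2$, passes through $\xi$ at $\mu=\theta$, and ends at
$(de,\rho e)\in K$. Its direction $(de-y',0)$ is a nonzero multiple of an
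element of $\Gamma$. Thus $\xi\in V_3$.
\end{proof}

\section{The pair $(u^*,\beta^*)$ and the admissible set $\U$}
\label{sec:admissible}

From now on, the hypotheses of Theorem \ref{main} hold. Since $m_0'\ge s_0$, we
have $0<r<\sigma(s_+)$. Take $\tilde f$ from Lemma \ref{profile} and the
corresponding $u^*$ from Theorem \ref{classical}. Put $\beta^*=\tilde A(Du^*)$
and define the open sets
\begin{align*}
G&=\{z\in\Omega_T\,|\,0<|Du^*(z)|<s_+(r)\},\\
\Omega_T^r&=\{z\in\Omega_T\,|\,|Du^*(z)|>s_+(r)\}.
\end{align*}
None of these objects depends on the type. Let $K$ and $S$ be the sets of
Section \ref{sec:geometry}, for either type.

\begin{lem}\label{start}
The pair $(u^*,\beta^*)$ satisfies \eqref{weak} and \eqref{sub}, but $u^*$ is
not a Lipschitz solution of \eqref{P}.
\end{lem}

\begin{proof}
1. Since $u_t^*=\dv\beta^*$ in $\Omega_T$ and $\beta^*\cdot\n=0$ on the lateral
boundary, \eqref{weak} follows from the divergence theorem. Outside $G$, either
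$Du^*=0$ or $|Du^*|\ge s_+(r)$, so $\beta^*=A(Du^*)$. At a point of $G$ we have
$(Du^*,\beta^*)=(se,\rho e)$ with $|e|=1$, $0<s<s_+(r)$ and
$\rho=\tilde\sigma(s)\in(0,r)$. Now $\sigma(s)<\rho$, whereas $\sigma\ge\rho$ on
$[b(\rho),\infty)$. Hence $0<s<b(\rho)$, and so $(se,\rho e)\in S$.

2. The range of $|Du_0|$ on $\bar\Omega$ is an interval. It contains a positive
number, and it contains $m_0\le m_0'<s_+(r)$. It therefore meets $(0,s_+(r))$,
and the continuity of $Du^*$ on $\bar\Omega_T$ gives $G\ne\emptyset$.

Suppose that $u^*$ were a Lipschitz solution. Subtracting the two versions of
\eqref{weak} would give $\int_{\Omega_T}(\beta^*-A(Du^*))\cdot D\zeta\,dz=0$ for
all $\zeta\in C^\infty(\bar\Omega_T)$, and by approximation for $\zeta=u^*$.
But for $\zeta=u^*$ this integral equals
\[
\int_G\big(\tilde\sigma(|Du^*|)-\sigma(|Du^*|)\big)|Du^*|\,dz>0.\qedhere
\]
\end{proof}

We can thus define $\U$ and $\U_\epsilon$ from $S,K,G,u^*,\beta^*$ as in
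Subsection \ref{sub:approach}.

\section{The density property: proof of Theorem \ref{main}}\label{sec:density}

\subsection{The density property}

The next lemma realizes one lamination by a perturbation within $\U$.

\begin{lem}\label{step}
Let $V\subset S$ be open, $(u,\beta)\in\U$ and $\delta>0$. Then there is
$(u',\beta')\in\U$ such that $\|u'-u\|_{L^\infty}<\delta$ and
\[
\big|\{z\in G\,|\,(Du',\beta')\in V\}\big|
>\big|\{z\in G\,|\,(Du,\beta)\in L(V)\}\big|-\delta .
\]
\end{lem}

\begin{proof}
1. The map $w=(Du,\beta)$ is continuous, so $W=\{z\in G\,|\,w(z)\in L(V)\}$ is
open. Given $z_0\in W$, take $\eta=(q,\gamma)\in\Gamma$ and $\tau_\pm$ as in
\eqref{L} for $\xi=w(z_0)$. Every sufficiently small closed ball $B$ centered at
$z_0$ lies in $W$ and satisfies
\begin{equation}\label{ball}
w(B)+[\tau_-,\tau_+]\eta\subset S,\qquad w(B)+\tau_\pm\eta\subset V.
\end{equation}
By Vitali's covering theorem, finitely many disjoint balls of this kind cover
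$W$ up to a set of measure less than $\delta/2$.

2. Fix one of these balls $B$, with its $\eta$ and $\tau_\pm$, and put
$\kappa=\delta/(4|\Omega_T|)$. Choose a smooth function $0\le\chi\le1$,
compactly supported in the interior of $B$, with
$|\{z\in B\,|\,\chi(z)\ne1\}|<\kappa|B|$. By mollifying a periodic step
function, choose a smooth $1$-periodic $h\colon\R\to[\tau_-,\tau_+]$ of mean
zero such that $h\notin\{\tau_-,\tau_+\}$ only on a set of measure less than
$\kappa$ in each period. Let $H$ be a $1$-periodic function with $H''=h$. For an
integer $k\ge1$, define
\begin{equation}\label{wave}
\begin{gathered}
P=k^{-2}\chi(x,t)H(kq\cdot x),\qquad \varphi=q\cdot DP,\\
\psi=P_t\,q+(q\cdot D\varphi)\gamma-(\gamma\cdot D\varphi)q .
\end{gathered}
\end{equation}
These functions are smooth and supported inside $B$. The field
$(q\cdot D\varphi)\gamma-(\gamma\cdot D\varphi)q$ is divergence free, so
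$\dv\psi=q\cdot DP_t=\varphi_t$. Since $|q|=1$,
\[
\varphi=k^{-1}\chi H'(kq\cdot x)+k^{-2}(q\cdot D\chi)H(kq\cdot x).
\]
Thus $\varphi$, $\varphi_t$, $P_t$ and $D\varphi-\chi h(kq\cdot x)q$ are
$O(1/k)$, uniformly on $B$. As $q\cdot\gamma=0$, it follows that
\[
(D\varphi,\psi)=\chi\,h(kq\cdot x)\,\eta+O(1/k).
\]

Now $\chi h$ takes values in $[\tau_-,\tau_+]$, and the left sides in
\eqref{ball} are compact subsets of the open sets $S$ and $V$. Hence, for large
$k$, the map $w+(D\varphi,\psi)$ takes values in $S$ throughout $B$, and in $V$
wherever $\chi=1$ and $h(kq\cdot x)\in\{\tau_-,\tau_+\}$. By periodicity, the
proportion of $B$ on which $h(kq\cdot x)\notin\{\tau_-,\tau_+\}$ tends to a
number less than $\kappa$. So, for large $k$, we have $w+(D\varphi,\psi)\in V$
on $B$ outside a set of measure less than $2\kappa|B|$.

3. Let $(u',\beta')$ be the sum of $(u,\beta)$ and the finitely many pairs
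$(\varphi,\psi)$, one for each ball. For large $k$ we have
$\|u'-u\|_{L^\infty}<\delta$, and the strict inequality
$\|(u-u^*)_t\|_{L^\infty}<1$ persists for $u'$. Thus $(u',\beta')\in\U$. The
part of $W$ where $(Du',\beta')\notin V$ has measure less than
$\delta/2+2\kappa|\Omega_T|=\delta$.
\end{proof}

\begin{thm}\label{density}
The set $\U$ has the density property.
\end{thm}

\begin{proof}
Let $(u,\beta)\in\U$ and $\epsilon,\delta>0$. By Theorem \ref{three},
$(Du,\beta)\in V_3$ everywhere in $G$. Apply Lemma \ref{step} three times in
succession, with $V=V_2,V_1,V_0$ and with $\min\{\epsilon,\delta\}/3$ in place
of $\delta$. The resulting pair $(u',\beta')\in\U$ satisfies
$\|u'-u\|_{L^\infty}<\delta$, and $(Du',\beta')\in V_0$ in $G$ outside a set of
measure less than $\epsilon$. That is, $(u',\beta')\in\U_\epsilon$.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{main}}

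Fix either type. Theorems \ref{general} and \ref{density} provide Lipschitz
solutions $u$ arbitrarily close to $u^*$ in $L^\infty$. By Lemma \ref{start}
none of them equals $u^*$, so there are infinitely many.

Each of them coincides with $u^*$ on the open set $\Omega_T^r$, where
$A(Du^*)=\tilde A(Du^*)$. Hence $u\in C^{2+\alpha,1+\alpha/2}(\bar\Omega_T^r)$,
and both $u_t=\dv(A(Du))$ and $|Du|>s_+(r)$ hold at every point of $\Omega_T^r$.
If $(x,0)\in\Omega_0^r$, then $(x,t)\in\Omega_T^r$ for all small $t>0$ by the
continuity of $Du^*$, so $(x,0)\in\partial\Omega_T^r$.

Finally, $|Du|\in E$ a.e.\ in $G$, while $|Du|=|Du^*|\in\{0,s_+(r)\}$ a.e.\ in
$\Omega_T\setminus(G\cup\Omega_T^r)$. Therefore $|Du|\in E\cup\{0\}$ a.e.\ in
$\Omega_T\setminus\Omega_T^r$, which says that $u$ is of the chosen type. \qed

\section{Further remarks}\label{sec:remarks}

The proof never differentiates $\sigma$ on $[0,s_0]$. Theorem \ref{main} thus
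remains true if, on that interval, $\sigma$ is only assumed to be continuous,
strictly decreasing on $[0,s_-]$ and strictly increasing on $[s_-,s_0]$, with
$\sigma(0)=\sigma(s_0)=0$.

The assumption on $x_0$ follows from \eqref{data}. Indeed, $Du_0$ vanishes at a
maximum point of $u_0$ on $\bar\Omega$: if the point is on the boundary, the
tangential derivatives vanish by maximality and the normal derivative by
\eqref{data}. Hence $m_0=0$, the function $|Du_0|$ takes all sufficiently small
positive values in $\Omega$, and every $r\in(0,\sigma(s_+))$ is allowed. Since
constant data give constant solutions, we also recover the second existence
theorem of \cite{KY3}: problem \eqref{P} has a Lipschitz solution for every
$u_0\in C^{2+\alpha}(\bar\Omega)$ with $Du_0\cdot\n=0$ on $\partial\Omega$.

\end{document}
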